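\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\Dx{\Delta_x}
\def\eb{\varepsilon}
\def\one{\mathbf 1}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Empty $\omega$-limit sets for a PDE-ODE system]
{Empty $\omega$-limit sets and microstructure for a coupled PDE-ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the PDE-ODE system behind the forest kinematic model and ask
whether its trajectories have strong limit points as $t\to\infty$.
\par
If the nonlinearity is S-shaped, only one of its folds is accessible, and a
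sign condition holds at that fold, then every trajectory is precompact in
$L^p$, $p<\infty$. The coupling need not be small.
\par
In general the answer is negative, in spite of the global Lyapunov function.
For every domain, coupling constant and damping, an arbitrarily small uniform
perturbation of the nonlinearity produces a trajectory which develops finer
and finer oscillations. Its $L^2$ $\omega$-limit set is empty, and none of its
weak limit points is an equilibrium. The same happens for positive solutions
of the forest model with a slightly perturbed mortality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}

This paper deals with the long-time behavior of the system
\begin{equation}\label{main}
\begin{cases}
\Dt^2v+\varphi(v)\Dt v+f(v)=\alpha w,\\
\Dt w-\Dx w+w=v,\quad \partial_nw\big|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\le3$, is a bounded smooth domain, $\alpha>0$ is
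the coupling constant, $\varphi$ is a positive damping and $f$ is a
dissipative, in general non-monotone, nonlinearity.

The system comes from the forest kinematic model of Kuznetsov, Antonovsky,
Biktashev and Aponina \cite{K}. After rescaling, that model reads
\begin{equation}\label{forest}
\begin{cases}
\Dt u=\mathsf d\,w-\gamma(v)u-\mathsf f\,u,\\
\Dt v=\mathsf f\,u-\mathsf h\,v,\\
\Dt w-\Dx w+w=v,\quad \partial_nw\big|_{\partial\Omega}=0.
\end{cases}
\end{equation}
Here $u$, $v$, $w$ describe young trees, old trees and seeds, $\mathsf d$,
$\mathsf f$, $\mathsf h$ are positive constants and $\gamma$ is the mortality
of the young trees, taken quadratic in \cite{K}. Eliminating $u$ gives
\eqref{main} with
\begin{equation}\label{link}
f(v)=\mathsf hv(\gamma(v)+\mathsf f),\qquad
\varphi(v)=\gamma(v)+\mathsf f+\mathsf h,\qquad \alpha=\mathsf{fd}.
\end{equation}

The solutions are bounded and the system has a global Lyapunov function. For a
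parabolic equation, this would imply that every $\omega$-limit set is
non-empty and consists of equilibria. Here the $v$-component is not smoothed,
so compactness is a real issue. Chuan, Tsujikawa and Yagi \cite{CTY} introduced
three $\omega$-limit sets, corresponding to uniform, $L^2$ and weak-star
convergence, and showed that the $L^2$ one contains only equilibria. Efendiev
and Zelik \cite{EZ} pointed out that it was not even known whether these sets
can be empty. They constructed a global attractor for strictly monotone $f$.
For non-monotone $f$ with simple zeros and small $\alpha$, they proved that
every trajectory converges in $L^p$, $p<\infty$, and that the uniform
$\omega$-limit set may be empty. Further convergence results, based on the
\L ojasiewicz--Simon inequality and valid under restrictions on the
parameters, are given in \cite{I,LC}. To our knowledge, it has remained open
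whether a general trajectory has any limit point in $L^2$.

Related models suggest a positive answer. In one-dimensional viscoelasticity,
the dynamics is known to prevent the formation of ever finer microstructure,
see \cite{P,BHJPS,FM}. For the nonlocal equation
$\Dt u=\langle f(u)\rangle-f(u)$, bounded trajectories are precompact for
every $f$, see \cite{BS,HMNW}. This includes the non-convergent trajectories
of Park and Pego \cite{PP}. Refinement does occur in a model of \cite{BHJPS}
with a nonlocal nonlinearity, but there the energy has no minimizer. The energy
of \eqref{main} attains its minimum at a constant state.

Our main result, Theorem \ref{Th.empty}, shows that \emph{the answer is
negative}. Fix any $\Omega$ and $\alpha$, any smooth $\varphi$ and $f$, and any
$m\ge2$. We change $f$ by an arbitrarily small amount on an arbitrarily short
interval, keeping it of class $C^m$, and obtain a trajectory for which
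$$
\inf_{U\in L^1(\Omega)}\ \liminf_{t\to\infty}\|v(t)-U\|_{L^1}>0 .
$$
Moreover, no weak limit point of this trajectory is an equilibrium. Thus,
without the weak coupling assumption, the stabilization theorem of \cite{EZ}
fails even along subsequences, even for weak convergence and even in one space
dimension. Theorem \ref{Th.forest} gives the same conclusion for positive
solutions of \eqref{forest}. In the other direction, Theorem \ref{Th.comp}
gives a condition on $f$ and $\alpha$ under which all trajectories are
precompact. It applies to the quadratic mortality in an explicit part of the
bistable range.

Let us describe the mechanism. A point $x$ cannot jump between the branches of
$f(v)=\alpha w$ infinitely often, since every jump costs energy. It can,
however, change branch almost for free by creeping through a fold, along a
canard orbit \cite{BCDD}. We make all points of two Cantor sets of positive
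measure do this infinitely often. At each passage they are redistributed
between the stable and the unstable branch on a finer scale. The two sets reach
their folds at different times, so one of them always carries oscillations of a
fixed amplitude. The passages require exponentially precise tuning of $w$. This
is done by points in the gaps of the Cantor sets, which wait at a saddle and
leave it at prescribed times. The use of ever smaller masses in an unstable
phase to drive the dynamics follows Park and Pego \cite{PP}. The gaps are made
invisible by the coated spheres of Hashin and Shtrikman \cite{HS}.

Section \ref{s1} recalls the basic estimates. The compactness theorem is proved
in Section \ref{s2}, and the trajectories with empty $\omega$-limit sets are
constructed in Section \ref{s3}. The Appendix contains the main tool: a small
signal can be written exactly as an average of delayed heteroclinic orbits.

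Finally, we note the limits of the construction. The nonlinearity is specially
designed and has finite smoothness, the perturbation is not small in $C^1$, and
the initial data are discontinuous. For the exactly quadratic mortality, we do
not settle the question outside the range of Corollary \ref{Cor.K}.

\section{A priori estimates and $\omega$-limit sets}\label{s1}

As in \cite{EZ}, we assume that, for some positive $c$ and $C$,
\begin{equation}\label{assum}
\varphi,f\in C^2(\R),\quad \varphi\ge c,\quad
f(v)v\ge c|v|^{2+c}-C,\quad f'\ge-C.
\end{equation}
We write $A:=1-\Dx$ with the Neumann condition and
$\Phi_\infty:=[L^\infty(\Omega)]^2\times[L^\infty(\Omega)\cap H^1(\Omega)]$.
An equilibrium is a point $(\bar v,0,\bar w)\in\Phi_\infty$ with
$f(\bar v)=\alpha\bar w$ and $A\bar w=\bar v$.

\begin{proposition}[{\cite[Section 2]{EZ}}]\label{Prop.EZ}
Let \eqref{assum} hold. Every initial datum in $\Phi_\infty$ generates a unique
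solution of \eqref{main}. The trajectory $(v,\Dt v,w)$ is bounded in
$\Phi_\infty$, the functions $w(t)$ and $\Dt w(t)$, $t\ge1$, are bounded in
$W^{2,p}(\Omega)$ for every $p<\infty$, and
$$
\int_0^\infty\big(\|\Dt v\|_{L^2}^2+\|\Dt w\|_{L^2}^2\big)\,dt<\infty.
$$
\end{proposition}

\begin{definition}
Given a trajectory, we denote by $\omega$ the set of its limit points in
$[L^2(\Omega)]^3$ as $t\to\infty$, and by $\omega_*$ the set of its weak-star
limit points in $[L^\infty(\Omega)]^3$.
\end{definition}

The set $\omega_*$ is never empty. The next lemma describes its elements.

\begin{lemma}\label{Lem.lim}
For almost every $x$, we have $\Dt v(t,x)\to0$ and
$f(v(t,x))-\alpha w(t,x)\to0$ as $t\to\infty$. Every sequence of times tending
to infinity has a subsequence $t_j$ such that $w(t_j)\to\bar w$ in
$C^1(\bar\Omega)$ and $v(t_j)\to\bar v=A\bar w$ weakly. For almost every $x$,
the value $\bar v(x)$ lies between the lower and the upper limit of
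$v(t_j,x)$, and both limits are roots of $f=\alpha\bar w(x)$.
\end{lemma}
\begin{proof}
By the first equation, $\Dt^2v$ and $\Dt^3v$ are bounded for $t\ge1$. Since
$\Dt v(\cdot,x)\in L^2(\R_+)$ for almost every $x$, both $\Dt v$ and $\Dt^2v$
tend to zero at such points. Similarly, $\Dt^2w=\Dt v-A\Dt w$ is bounded in
$L^2$, so $\Dt w\to0$ in $L^2$. The rest follows from the compact embedding
$W^{2,4}\subset C^1$ and the Fatou lemma.
\end{proof}

\section{The case of one accessible fold: compactness of trajectories}\label{s2}

In this section $f$ is S-shaped: it increases strictly on $(-\infty,a_1]$ and
on $[a_2,\infty)$, and decreases strictly on $[a_1,a_2]$. Let $v_+$ be the
largest root of $f(v)=\alpha v$. We assume that
\begin{equation}\label{onefold}
\alpha v_+<f(a_1),\qquad f(a_2)<\alpha a_2.
\end{equation}

\begin{theorem}\label{Th.comp}
Let \eqref{assum} and \eqref{onefold} hold. Then, for every solution and almost
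every $x$, the value $v(t,x)$ eventually stays in one interval of monotonicity
of $f$. The trajectory is precompact in $[L^p(\Omega)]^3$ for all $p<\infty$,
and $\omega=\omega_*$ is a non-empty set of equilibria.
\end{theorem}
\begin{proof}
Let $(\bar v,\bar w)$ be any limit given by Lemma \ref{Lem.lim}, and let $z$ be
the largest root of $f(z)=\alpha\max\bar w$. The maximum principle gives
$\max\bar w\le\operatorname{ess\,sup}\bar v\le z$. Hence $f(z)\le\alpha z$, so
$\max\bar w\le z\le v_+$. By \eqref{onefold}, for almost every $x$ we have
$v(t,x)\ne a_1$ for all large $t$. Let $D$ be the set of points where
eventually $v>a_1$. For every limit $\bar w$, the function
$U:=\bar w-f(a_2)/\alpha$ is non-negative almost everywhere on $D$.

We claim that $U(x_0)>0$ at every density point $x_0\in\Omega$ of $D$. By
continuity $U(x_0)\ge0$, so suppose that $U(x_0)=0$. For $x\in D$ near $x_0$,
the roots of $f=\alpha\bar w(x)$ in $[a_1,\infty)$ are close to $a_2$. Lemma
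\ref{Lem.lim} and \eqref{onefold} then give, near $x_0$,
$$
-\Dx U=\bar v-\bar w\ge c-C\one_{\Omega\setminus D},\qquad c>0.
$$
Let $B_r$ be the ball of radius $r$ at $x_0$, and let $U_r$ solve
$-\Dx U_r=C\one_{\Omega\setminus D}$ in $B_r$ with zero boundary values. Since
$n\le3$ and $|B_r\setminus D|=o(|B_r|)$, we have $0\le U_r\le o(r^2)$.

The negative part $U_-$ vanishes almost everywhere on $D$, and $U_--U_r$ is
subharmonic by the Kato inequality. The mean value inequality gives
$$
\sup_{B_{r/2}}U_-\le2^n\frac{|B_r\setminus D|}{|B_r|}\sup_{B_r}U_-+o(r^2).
$$
Iterating, we get $\sup_{B_r}U_-=o(r^2)$. Now
$U+U_r+\frac c{2n}|x-x_0|^2$ is superharmonic in $B_r$, equals $o(r^2)$ at the
center and is at least $\frac c{2n}r^2-o(r^2)$ on the boundary. This
contradiction proves the claim.

Since $\bar w$ was arbitrary, $\liminf_{t\to\infty}\alpha w(t,x)>f(a_2)$ for
almost every $x\in D$. Hence $v(t,x)\ne a_2$ for large $t$, which proves the
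first assertion. If $w(t_j)$ converges, then $f(v(t_j,x))$ converges almost
everywhere, and therefore so does $v(t_j,x)$. The remaining assertions follow
from Lemma \ref{Lem.lim} and dominated convergence.
\end{proof}

\begin{corollary}\label{Cor.K}
Consider \eqref{forest} with $\gamma(v)=\mathsf a(v-\mathsf b)^2+\mathsf c$,
where $\mathsf a,\mathsf b,\mathsf c>0$. Put
$s=(\mathsf c+\mathsf f)/(\mathsf{ab}^2)$,
$\alpha'=\mathsf{fd}/(\mathsf{hab}^2)$ and $R=\sqrt{1-3s}$. If $s<5/27$ and
$$
(1-R)^2<9(\alpha'-s)<(2R-1)^2,
$$
then the conclusions of Theorem \ref{Th.comp} hold.
\end{corollary}
Indeed, after scaling, $f(v)=v((v-1)^2+s)$ and $\alpha=\alpha'$. Then
$a_{1,2}=(2\mp R)/3$ and $v_+=1+\sqrt{\alpha'-s}$, and the largest root of
$f=f(a_1)$ is $2-2a_1$. So the displayed inequalities are \eqref{onefold}.

\section{The general $f$: trajectories with empty $\omega$-limit sets}\label{s3}

We now state the main results.

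\begin{theorem}\label{Th.empty}
Let $\alpha>0$, let $f^0,\varphi\in C^\infty(\R)$ satisfy \eqref{assum}, and
let $v_*$ be a root of $f^0(v)=\alpha v$. For every $m\ge2$ and $\eb>0$, there
is $f\in C^m(\R)$ such that
$$
f=f^0\ \text{ outside }(v_*-\eb,v_*+\eb),\qquad \sup|f-f^0|\le\eb,
$$
and \eqref{main} has a trajectory in $\Phi_\infty$ with the following
properties:
\par
1) $\inf_{U\in L^1(\Omega)}\liminf_{t\to\infty}\|v(t)-U\|_{L^1}>0$; in
particular, $\omega=\varnothing$;
\par
2) $\omega_*$ is a segment of positive length containing no equilibrium.
\par\noindent
This trajectory stays uniformly within $\eb$ of $(v_*,0,v_*)$.
\end{theorem}

\begin{theorem}\label{Th.forest}
Let $\gamma^0\in C^\infty(\R)$ be positive, and let \eqref{forest} with
$\gamma=\gamma^0$ have a constant equilibrium with $v=v_*>0$. For every $m\ge2$
and $\eb>0$, there is a positive $\gamma\in C^m(\R)$, equal to $\gamma^0$
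outside $(v_*-\eb,v_*+\eb)$ and with $\sup|\gamma-\gamma^0|\le\eb$, for which
\eqref{forest} has a bounded positive solution with properties 1) and 2).
\end{theorem}

The proofs use the Appendix, which is independent of this section. Given
$\alpha,\varphi_0>0$ and $N\ge3$, it provides a function $f_*$ with a linear
well at $0$ and saddles at $\pm1$. We place copies of $f_*$ at $v=\pm3$. A
\emph{$\delta$-admissible} damping is one that is piecewise smooth and
$\delta$-close to $\varphi_0$, see Definition \ref{Def.adm}. The Appendix also
provides solutions $y_\lambda[w]$ of the first equation of \eqref{main}. The
solution with label $\lambda=0$ stays in the well. The one with label
$\lambda=(\pm,\tau)$ waits at a saddle and enters the well at time $\tau$.

Both theorems follow from one statement.

\begin{proposition}\label{Prop.model}
Given $\Omega$, $\alpha,\varphi_0>0$ and $N\ge3$, there exist $\delta>0$ and
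$f\in C^{N-1}[-5,5]$, smooth on each of the five intervals of Definition
\ref{Def.adm}, with the following property. For every $\delta$-admissible
$\varphi$, system \eqref{main} has a trajectory in $\Phi_\infty$ which
satisfies 1) and 2), with $|v|\le5$, $|w|\le1$, and $|\Dt v|$ bounded
independently of $\varphi$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{Th.empty} and \ref{Th.forest}]
Take $N=m+1$. Put $\varphi_0=\varphi(v_*)$ in the first case and
$\varphi_0=\mathsf h+\alpha/\mathsf h$ in the second. Let $\tilde f$ be the
function given by the proposition. For small $\varsigma>0$, set
$$
f(v)=\alpha v_*+\varsigma\tilde f\big((v-v_*)/\varsigma\big),\qquad
|v-v_*|\le5\varsigma,
$$
and join it to the original nonlinearity within $|v-v_*|\le6\varsigma$. The
perturbation is $O(\varsigma)$. In the second case, define $\gamma$ and
$\varphi$ near $v_*$ by \eqref{link}.

The substitution $v=v_*+\varsigma\tilde v$, $w=v_*+\varsigma\tilde w$ gives
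\eqref{main} with the nonlinearity $\tilde f$ and the damping
$$
\varphi(v_*+\varsigma\tilde v),\qquad\text{respectively}\qquad
\mathsf h+\frac{\alpha v_*+\varsigma\tilde f(\tilde v)}
{\mathsf h(v_*+\varsigma\tilde v)}.
$$
Both are $\delta$-admissible for small $\varsigma$. The resulting solution is
$O(\varsigma)$-close to the constant equilibrium, so in the second case $v$,
$w$ and $u=(\Dt v+\mathsf hv)/\mathsf f$ are positive.
\end{proof}

The rest of the section proves Proposition \ref{Prop.model}. Constants $C_*$
depend only on $\Omega,\alpha,\varphi_0,N$, and $\delta$ is chosen small in
terms of them. Constants $C$ may also depend on $\delta$ and $\varphi$, but not
on the sequences $r_j$, $\ell_j$ introduced below. The operator
$L=\Dt^2+\varphi_0\Dt+\alpha$ and the numbers $\kappa$ and $M=N+3$ are those of
the Appendix.

We start with the linearization in the wells. Let $\mathcal Z\theta$ be the
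solution of $LZ=\alpha\theta$ with zero initial data, and put
$$
\|G\|_-:=\|A^{-1/8}G\|_{L^2},\qquad
\|G\|_{K,X}:=\sup_{t\ge0}e^{Kt}\|G(t)\|_X .
$$

\begin{lemma}\label{Lem.lin}
There are $0<K\le\min\{\kappa/8,\varphi_0/2,1/2\}$ and a linear map
$G\mapsto\theta$ such that
$$
\Dt\theta+A\theta=\mathcal Z\theta+G,\qquad \theta(0)=\mathrm{const},\qquad
\|\theta\|_{K,L^\infty}\le C_*\|G\|_{K,-}.
$$
\end{lemma}
\begin{proof}
Expand in the eigenfunctions of $A$. The operator $\mathcal Z$ is bounded in
the norm $\|\cdot\|_{K,L^2}$, uniformly in $K\le\kappa/8$. On the modes with
eigenvalues $\Lambda>\Lambda_0$, the operator $(\Dt+A)^{-1}$ with zero initial
data has norm at most $(\Lambda_0-1/2)^{-1}$. For large $\Lambda_0$, the
equation on these modes is therefore solved by a Neumann series.

Each of the finitely many other modes is an ODE with the characteristic
polynomial
$$
z^3+(\Lambda+\varphi_0)z^2+(\Lambda\varphi_0+\alpha)z+\alpha(\Lambda-1).
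$$
Its roots have negative real parts, except for a simple zero root when
$\Lambda=1$. Take $K$ below the resulting decay rates. For $\Lambda>1$ we use
zero initial data. For the constant mode, the neutral coordinate satisfies
$(\alpha\theta+Z'+\varphi_0Z)'=\alpha G$. It is $O(e^{-Kt})$ if we take
$\theta(0)=-\int_0^\infty G\,dt$ on that mode.

This bounds $\|\theta\|_{K,L^2}$. The $L^\infty$-bound follows from the Duhamel
formula, since $D(A^{4/5})\subset C(\bar\Omega)$ gives
$\|e^{-tA}G\|_{L^\infty}\le C_*t^{-37/40}e^{-3t/4}\|G\|_-$.
\end{proof}

Next we define the geometry and the nonlinearity. We use two radial functions
of class $C^{1,1}(\R^n)$ which vanish outside the unit ball and are determined
by
$$
-\Dx\rho^{(1)}=\begin{cases}3,&|x|^n<\frac12,\\-3,&\frac12<|x|^n<1,\end{cases}
\qquad
-\Dx\rho^{(2)}=\begin{cases}0,&|x|^n<\frac13,\\3,&\frac13<|x|^n<\frac23,\\
-3,&\frac23<|x|^n<1.\end{cases}
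$$
They exist because the right-hand sides have zero mean. The function
$\rho^{(2)}$ is a positive constant on the core $|x|^n\le1/3$. A \emph{copy} of
$\rho^{(i)}$ in a ball of radius $r$ centered at $x_0$ is
$r^2\rho^{(i)}((x-x_0)/r)$.

Fix two small equal balls $B^\pm$ with disjoint closures in $\Omega$. The copy
of $\rho^{(2)}$ in either ball takes a value $\mu>0$ on the core, and we
require $\mu\le\delta/8$. Inside the open cores, choose equal closed dyadic
cubes $Q^\pm$ with $|Q^\pm|\le\delta/4$. Put $a=\mu/10$ and $\mu'=\mu-a^2/2$.
Define $f$ by
\begin{equation}\label{deff}
\begin{cases}
f(v)=f_*(v\mp3),&|v\mp3|\le3/2,\\
f\big(\pm(\mu'+q^2)+q\big)=\pm\alpha(\mu'+q^2),&|q|\le3a,
\end{cases}
\end{equation}
and extend it smoothly to the rest of $[-5,5]$. The second line defines $f$ on
two disjoint intervals $I^\pm\subset[-1,1]$, with folds at $\pm\mu'$. On these
intervals $|f'|\le12\alpha a$. From now on, $\varphi$ is any
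$\delta$-admissible damping.

Let $e_j=4^{-j}e_0$, where $e_0\le1/8$ is a power of $2$ with
$3e_0|\Omega|\le\delta/2$. The scales $r_j$, $j\ge0$, are powers of $2$ to be
chosen later. They satisfy $2r_{j+1}\le e_jr_j$, and $2r_0$ is at most the side
of $Q^\pm$. Put
\begin{gather*}
G_j=\{x:\operatorname{dist}(x_1/r_j,\mathbb Z)<e_j\},\qquad
R_j=G_j\setminus\bigcup_{i>j}G_i,\\
E^\pm=Q^\pm\setminus\bigcup_jG_j,\qquad E=E^+\cup E^-.
\end{gather*}
The sets $E^\pm$ are compact and $|E^+|=|E^-|\ge|Q^+|/2$. The sets $R_j$ are
disjoint from each other and from $E$. In every dyadic cube of side $r_j$, the
set $R_j$ occupies a fraction between $e_j$ and $2e_j$. We write $E_k=E^+$ for
even $k$ and $E_k=E^-$ for odd $k$.

Choose smooth functions $\chi_k(x_1)$, depending only on $r_k$ and $e_k$, with
$|\chi_k|\le1$ and $\chi_k=(-1)^{\lfloor x_1/r_k\rfloor}$ outside $G_k$. Up to
null sets, the sets $G_i$ with $i<k$ are unions of dyadic cubes of side $2r_k$.
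Those with $i\ge k$ are $r_k$-periodic. Therefore
\begin{equation}\label{mean}
\chi_k\one_{E_k}\ \text{ has zero mean on every dyadic cube of side }2r_k.
\end{equation}
If $h$ is supported on dyadic cubes of side $r$ lying in $\Omega$ and has zero
mean on each of them, the Poincar\'e inequality and interpolation give
\begin{equation}\label{poinc}
\|A^{-1/2}h\|_{L^2}\le Cr\|h\|_{L^2},\qquad \|h\|_-\le Cr^{1/4}\|h\|_{L^2}.
\end{equation}

Consider the open set formed by $\Omega\setminus\overline{B^+\cup B^-}$ and by
the two open cores with $E$ removed. By the Vitali theorem, it can be filled,
up to a null set, by disjoint small balls. Let $\rho$ be the sum of the copies
of $\rho^{(1)}$ in these balls and of the copies of $\pm\rho^{(2)}$ in $B^\pm$.
Then $\rho$ vanishes outside $\Omega$, $\|\rho\|_{W^{2,\infty}(\R^n)}\le C$, and
\begin{equation}\label{rho}
|\rho|\le\delta/4,\qquad \rho=\pm\mu\ \text{ on }E^\pm,\qquad
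-\Dx\rho=3\sigma,
\end{equation}
where $\sigma=0$ on $E$ and $\sigma=\pm1$ almost everywhere on
$\Omega\setminus E$. A point $x\notin E$ will use the copy of $f_*$ centered at
$3\sigma(x)$.

We now build an approximate solution. Fix smooth functions $p,b$ with values in
$[0,1]$ such that $\sum_{k\in\mathbb Z}p(s-k)^2=1$, $p$ is supported in
$[-\frac23,\frac23]$, $b=1$ on that interval, and $b$ is supported in
$[-\frac34,\frac34]$. Given lengths $\ell_k\ge4$, put $T_0=0$ and
$T_{k+1}=T_k+\ell_k$. Let $s(t)=0$ for $t\le0$ and $s(t)=k+(t-T_k)/\ell_k$ on
$[T_k,T_{k+1}]$. The functions
$$
p_k(t)=a\,p(s(t)-k),\qquad b_k(t)=b(s(t)-k),\qquad k\ge0,
$$
are smooth, because they are constant whenever $s(t)$ is within $1/4$ of an
integer.

Take $\zeta^\pm\in C_0^\infty(B^\pm)$ with $0\le\zeta^\pm\le1$ and
$\zeta^\pm=1$ on $Q^\pm$. Define $\zeta_k$ by parity, as for $E_k$, and set
\begin{gather*}
\Psi_k=\tfrac12(-1)^k\zeta_kA^{-1}(\chi_k\one_{E_k}),\qquad
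S(t)=\tfrac12\sum_k(-1)^kp_k^2,\\
W=\rho+S+\sum_k(-1)^k\big(2p_k\Psi_k+b_k^2\Psi_k^2\big),\qquad
q=\sum_k\zeta_k\chi_k(p_k+b_k\Psi_k),\\
Y=W+q,\qquad \bar w=W+\alpha^{-1}\big(\Dt^2Y+\varphi(Y)\Dt Y\big).
\end{gather*}
The scales will be so small that $|\Psi_k|\le a$, whence $|q|\le2a$ and
$|Y|\le1$. We have $\sum p_k^2=a^2$ and $b_kp_k=p_k$, and at each time at most
one index of each parity contributes. It follows that $W=\pm(\mu'+q^2)$ on
$E^\pm$. By \eqref{deff}, $f(Y)=\alpha W$ on $E$, so that
\begin{equation}\label{exact}
\Dt^2Y+\varphi(Y)\Dt Y+f(Y)=\alpha\bar w\qquad\text{on }E.
\end{equation}
Put $\bar v=Y$ on $E$ and $\bar v(\cdot,x)=y_0[\bar w(\cdot,x)]$ for
$x\notin E$. The pair $(\bar v,\bar w)$ satisfies the first equation of
\eqref{main} and the Neumann condition exactly. Its error in the second
equation is
$$
g:=\Dt\bar w+A\bar w-\bar v.
$$
All these functions are independent of $t$ for $t\le0$.

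\begin{lemma}\label{Lem.res}
Let $\eta_k$ decrease to zero. There are numbers $\bar r_k>0$ and functions
$\bar\ell_k$ such that the following holds whenever $r_k\le\bar r_k$ and
$\ell_k\ge\bar\ell_k(r_k,r_{k+1})$ for all $k$. We have $|\Psi_k|\le a$,
$|\Dt Y|\le1$ and $|\Dt^j\bar w|\le\delta/2$ for $0\le j\le M$. For almost
every $x$,
\begin{equation}\label{res}
\sum_{j=1}^M\int_{T_k}^{T_{k+1}}|\Dt^j\bar w|\,dt\le C,\qquad
\sup_{[T_k,T_{k+1}]}|g|+\sum_{j=1}^M\int_{T_k}^{T_{k+1}}|\Dt^jg|\,dt
\le\eta_{k+1},
\end{equation}
where $C$ does not depend on the sequence $\eta_k$. Finally, in
$L^\infty(\Omega)$ as $t\to\infty$,
\begin{equation}\label{asym}
\bar w-\rho-S\to0,\qquad
\bar v-\bar w-3\sigma-\sum_kp_k\chi_k\one_{E_k}\to0,\qquad \Dt\bar v\to0.
\end{equation}
\end{lemma}
\begin{proof}
Write $g=g^1+g^2-\one_{\Omega\setminus E}\,z$, where
\begin{gather*}
g^1=-\Dx W-3\sigma-q\one_E,\qquad g^2=\Dt W+(\Dt+A)(\bar w-W),\\
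z=y_0[\bar w]-W-3\sigma.
\end{gather*}
We estimate these terms on $[T_k,T_{k+1}]$, where only the indices $k$ and
$k+1$ contribute. Constants $C_k$ may depend on $r_k$ and $r_{k+1}$, but not on
the other scales or on the lengths.

By \eqref{mean} and \eqref{poinc}, the function $A^{-1}(\chi_i\one_{E_i})$ is
$O(r_i)$ in $H^1$. It is also bounded in $W^{2,4}$. Interpolation gives, for
some $c>0$,
$$
\|\Psi_i\|_{C^1}+\|2(-1)^i\Dx\Psi_i+\chi_i\one_{E_i}\|_{L^\infty}\le Cr_i^c.
$$
By \eqref{rho},
$$
g^1=-\sum_i\Big[p_i\big(2(-1)^i\Dx\Psi_i+\chi_i\one_{E_i}\big)
+(-1)^ib_i^2\Dx(\Psi_i^2)+b_i\chi_i\Psi_i\one_{E_i}\Big].
$$
Hence $|\Dt^jg^1|\le C(r_k^c+r_{k+1}^c)\ell_k^{-j}$ for $0\le j\le M$.

The norm $\|h\|_{C^1}+\|\Dx h\|_{L^\infty}$ is controlled under products and
smooth compositions. In this norm, $W$ and $Y$ are smooth functions of $s$ with
bounds $C_k$, and $\varphi$ is smooth on the range of $Y$. Therefore
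$$
|\Dt^j(\bar w-W)|+|\Dt^{j+1}Y|+|\Dt^jg^2|\le C_k\ell_k^{-1-j},\qquad
0\le j\le M.
$$
Also $|W|\le3\delta/8$ and $|\Dt^jW|\le C\ell_k^{-j}$. For large $\ell_k$, this
gives the stated bounds on $Y$ and $\bar w$.

It remains to estimate $z$. Let $y=y_0[\bar w]$. It stays where $f$ is affine,
so
$$
\alpha z=\alpha(\bar w-W)-y''-\varphi(y)y'.
$$
The derivatives $u_1=y'$ and $u_2=y''$ are bounded solutions of
\begin{align*}
u_1''+\varphi(y)u_1'+(\alpha+\varphi'(y)y')u_1&=\alpha\bar w',\\
u_2''+\varphi(y)u_2'+(\alpha+3\varphi'(y)y')u_2&=\alpha\bar w''-\varphi''(y)u_1^3.
\end{align*}
Estimate \eqref{causal} applies to both equations. Since $\bar w$ is constant
in time on $[T_k-\ell_{k-1}/4,T_k]$, we obtain
$$
|y'|\le C_k\ell_k^{-1}+C\mathcal T,\qquad
|y^{(j)}|\le C_k\ell_k^{-2}+C\mathcal T,\quad 2\le j\le M+2,
$$
where $\mathcal T(t)=e^{-\kappa(t-T_k+\ell_{k-1}/4)}$, and $\mathcal T=0$ if
$k=0$. The bounds for $j\ge4$ come from differentiating the equation. Thus
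$|z|\le C_k\ell_k^{-1}+C\mathcal T$ and
$|\Dt^jz|\le C_k\ell_k^{-2}+C\mathcal T$ for $1\le j\le M$.

Altogether, the second quantity in \eqref{res} is at most
$$
C\big(r_k^c+r_{k+1}^c+e^{-\kappa\ell_{k-1}/4}\big)+C_k\ell_k^{-1},
$$
with the exponential omitted for $k=0$. We choose $\bar r_k$ and $\bar\ell_k$
so that this is at most $\eta_{k+1}$. The same estimates give \eqref{asym}.
\end{proof}

The error $g$ is small, but it decays far too slowly for the orbits
\eqref{exact} to survive it. We cancel it, up to an exponentially decaying
remainder, by changing the labels of some points of the sets $R_j$.

\begin{lemma}\label{Lem.labels}
For every $\eb_1>0$, one can choose the sequences $r_k$, $\ell_k$ as in Lemma
\ref{Lem.res}, and a measurable label $\lambda(x)$, $x\in\Omega\setminus E$,
which is $0$ outside a set of measure at most $\delta/2$, such that
$$
G:=\one_{\Omega\setminus E}\big(y_{\lambda(x)}[\bar w]-y_0[\bar w]\big)-g
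\qquad\text{satisfies}\qquad \|G\|_{K,-}\le\eb_1.
$$
\end{lemma}
\begin{proof}
Using cut-off functions with transitions on the intervals $[T_k-1,T_k]$,
$k\ge1$, write $g=\sum_{k\ge0}g_k$. Here $g_k=0$ for $t\ge T_{k+1}$, and
\eqref{res} gives
$$
\sup_t|g_k|+\sum_{j=1}^M\|\Dt^jg_k\|_{L^1(\R)}\le C\eta_k.
$$
For every dyadic cube $D\subset\Omega$ of side $r_{k+2}$, put
$$
\tilde g_k(t,x)=\frac1{|D\cap R_{k+2}|}\int_Dg_k(t,x')\,dx',\qquad
x\in D\cap R_{k+2}.
$$
Let $\tilde R_k$ be the union of these sets $D\cap R_{k+2}$, and let
$\tilde g_k=0$ elsewhere. The function $\tilde g_k$ satisfies the same bound as
$g_k$, with $C\eta_k/e_{k+2}$ on the right.

By \eqref{res}, the quantity $V$ of Proposition \ref{Prop.av}, for
$w=\bar w(\cdot,x)$ and $T=T_{k+1}$, is at most $C(k+1)$. So we can fix the
sequence $\eta_k$ in advance so that $|\tilde g_k|\le1$ and Proposition
\ref{Prop.av} applies to $\tilde g_k(\cdot,x)$ for almost every
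$x\in\tilde R_k$.

The function $g_k-\tilde g_k$ has zero mean on each cube $D$, and the part of
$\Omega$ not covered by these cubes has measure $O(r_{k+2})$. By \eqref{poinc},
\begin{equation}\label{err1}
\|g_k-\tilde g_k\|_{K,-}\le Cr_{k+2}^{1/4}e^{KT_{k+1}}.
\end{equation}
We now choose the parameters in the order
$r_0,r_1,\ell_0,r_2,\ell_1,r_3,\dots$, subject to Lemma \ref{Lem.res}. When
$r_{k+2}$ is chosen, $T_{k+1}$ is already known, so we can make \eqref{err1}
at most $2^{-k-2}\eb_1$. This fixes $E$, $\rho$ and $\bar w$.

Write $U_\lambda(t,x)=y_\lambda[\bar w]-y_0[\bar w]$. For almost every
$x\in\tilde R_k$, Proposition \ref{Prop.av} gives a probability measure on the
labels with respect to which $U_\lambda(\cdot,x)$ has the mean
$\tilde g_k(\cdot,x)$. It has densities $\xi_\pm(\tau,x)$ on the labels
$(\pm,\tau)$ and the rest of its mass at $\lambda=0$. We replace this measure
by a single label in two steps.

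First, $e^{Kt}|U_{\pm,\tau}|\le Ce^{K\tau_+}$ by \eqref{tails}. So moving the
mass of $|\tau|>T'$ to the label $0$ changes the mean by an amount that tends
to zero in $\|\cdot\|_{K,L^2}$ as $T'\to\infty$, by dominated convergence.
Applying \eqref{lip} to time shifts of $\bar w$ gives
$|U_{\pm,\tau}-U_{\pm,\tau'}|\le C|\tau-\tau'|$. Together with \eqref{tails},
this allows us to round the remaining $\tau$ to a finite grid with an
arbitrarily small error. Thus $\tilde g_k$ is approximated in
$\|\cdot\|_{K,L^2}$ by a finite sum $\sum_i\vartheta_i(x)U_{\lambda_i}$ on
$\tilde R_k$, with $\vartheta_i\ge0$ and $\sum\vartheta_i=1$.

Second, cut $\tilde R_k$ into small cells, and split each cell in the
proportions given by the averages of the $\vartheta_i$ over it. We obtain
partitions $\{X_i\}$ of $\tilde R_k$ with $\one_{X_i}\to\vartheta_i$ weakly-star
as the cells shrink. The curves $t\mapsto e^{Kt}U_{\lambda_i}(t)$ are
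continuous in $L^2(\tilde R_k)$ and tend to zero, so their ranges are
precompact. Since $A^{-1/8}$ is compact,
$$
\|(\one_{X_i}-\vartheta_i)U_{\lambda_i}\|_{K,-}\to0.
$$
Setting $\lambda(x)=\lambda_i$ on $X_i$ for a fine enough partition, we get
$$
\|\one_{\tilde R_k}U_{\lambda(x)}-\tilde g_k\|_{K,-}\le2^{-k-2}\eb_1.
$$
The sets $\tilde R_k$ are disjoint and have total measure at most
$\sum2e_j|\Omega|\le\delta/2$. Put $\lambda=0$ outside them and sum over $k$.
\end{proof}

It remains to correct the approximate solution.

\begin{proof}[Proof of Proposition \ref{Prop.model}]
We look for $w=\bar w+\theta$ with $\|\theta\|_{K,L^\infty}\le\eb_0$, where
$\eb_0\le\delta/2$ is small compared with $a$. Extend $\theta$ by zero to
$t<0$. We first define a solution $v[\theta]$ of the first equation of
\eqref{main}.

For $x\notin E$, put $v[\theta]=y_{\lambda(x)}[\bar w+\theta]$. For $x\in E$,
put $v[\theta]=Y+z$. By \eqref{exact}, $z$ must solve
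$$
z''+\varphi_0z'=\alpha\theta-\mathcal R(z),
$$
where
$$
\mathcal R(z)=(\varphi(Y+z)-\varphi_0)z'+(\varphi(Y+z)-\varphi(Y))Y'
+f(Y+z)-f(Y).
$$
If $|z|+|z'|\le a/2$, then $Y+z\in I^\pm$, and $\mathcal R$ has Lipschitz
constant at most $C_*\delta$. We solve this equation in the form
$$
z'(t)=\int_0^te^{-\varphi_0(t-s)}\big(\alpha\theta-\mathcal R(z)\big)\,ds,
\qquad z(t)=-\int_t^\infty z'\,ds.
$$
Since $0<K<\varphi_0$, it is a contraction in the norm
$\sup e^{Kt}(|z|+|z'|)$. Its solution vanishes for $\theta=0$ and is
$C_*$-Lipschitz in $\theta$. Note that it is the \emph{initial value} of $z$
which adjusts to $\theta$.

The second equation of \eqref{main} now reads
\begin{equation}\label{fix}
\Dt\theta+A\theta=\mathcal Z\theta+\mathcal N(\theta)+G,\qquad
\mathcal N(\theta):=v[\theta]-v[0]-\mathcal Z\theta,
\end{equation}
with $G$ from Lemma \ref{Lem.labels}. By \eqref{lip} and the previous
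paragraph, at almost every point
$$
|\mathcal N(\theta_1)-\mathcal N(\theta_2)|\le
C_*e^{-Kt}\|\theta_1-\theta_2\|_{K,L^\infty}.
$$
At the points with label $0$, the constant improves to $C_*\delta$. Indeed, the
difference $U=v[\theta_1]-v[\theta_2]$ satisfies
$LU=\alpha(\theta_1-\theta_2)+O(\delta)(|U|+|U'|)$ there, and we apply
\eqref{causal} to $U-\mathcal Z(\theta_1-\theta_2)$. All other points, including
$E$, form a set of measure at most $\delta$. Hence
$$
\|\mathcal N(\theta_1)-\mathcal N(\theta_2)\|_{K,L^2}\le
C_*\sqrt\delta\,\|\theta_1-\theta_2\|_{K,L^\infty}.
$$
By Lemma \ref{Lem.lin}, problem \eqref{fix} is a contraction on our ball if
$\delta$ is small and $\eb_1$ is small compared with $\eb_0$. Its fixed point
gives a trajectory $(v,\Dt v,w)$ in $\Phi_\infty$ with the required bounds.

The differences $w-\bar w$, $v-\bar v$ and $\Dt(v-\bar v)$ tend to zero almost
everywhere, by the construction and \eqref{tails}. So \eqref{asym} gives, in
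$L^2(\Omega)$,
\begin{equation}\label{final}
v-\rho-S-3\sigma-\sum_kp_k\chi_k\one_{E_k}\to0,\qquad \Dt v\to0,\qquad
w-\rho-S\to0.
\end{equation}
By \eqref{mean}, $\chi_k\one_{E_k}\to0$ weakly-star. For every $t$ there is
$k=k(t)$ with $p_k(t)\ge a/\sqrt2$, and $k(t)\to\infty$. Therefore, for any
$U\in L^1(\Omega)$,
$$
\|v(t)-U\|_{L^1}\ge\int_{E_k}(v(t)-U)\chi_k\,dx=p_k(t)|E_k|+o(1)
\ge\frac{a|Q^+|}{2\sqrt2}+o(1).
$$
This proves property 1).

The function $S(t)$ runs back and forth over $[-a^2/2,a^2/2]$. By
\eqref{final},
$$
\omega_*=\big\{(\rho+\bar S+3\sigma,\,0,\,\rho+\bar S):\ |\bar S|\le a^2/2\big\}.
$$
On $E^\pm$, such a state has $v=w=\pm\mu+\bar S\in I^\pm$. By \eqref{deff}, the
only root of $f(v)=\alpha v$ in $I^\pm$ is $\pm\mu'$. An equilibrium would thus
require $\bar S=-a^2/2$ on $E^+$ and $\bar S=a^2/2$ on $E^-$, which is
impossible. This proves property 2).
\end{proof}

\begin{remark}
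The two folds in \eqref{deff} lie on the line $f=\alpha v$, which is the
borderline case of the sign condition in \eqref{onefold}. Theorem
\ref{Th.empty} holds for small $\alpha$ as well. This does not contradict
\cite{EZ}, since the admissible size of $\alpha$ there depends on $f$.
\end{remark}

\section{Appendix. Averages of delayed heteroclinic orbits}\label{s4}

Fix $\alpha,\varphi_0>0$ and $N\ge3$. Put $M=N+3$,
$L(z)=z^2+\varphi_0z+\alpha$ and $L=L(\Dt)$. We first construct a well whose
heteroclinic orbit is a fundamental solution of a differential operator.

\begin{lemma}\label{Lem.J}
There exist $y_*\in(0,1)$, an odd function $f_*\in C^{N-1}[-\frac32,\frac32]$
which is smooth on $[y_*,\frac32]$, and a solution $J$ of
$J''+\varphi_0J'+f_*(J)=0$, such that:
\par
1) $f_*(y)=\alpha y$ for $|y|\le y_*$, $f_*(1)=0$ and $f_*'(1)<0$;
\par
2) $J(-\infty)=1$, $J'<0$ on $(-\infty,0]$, $J(0)=y_*$, and $|J|<y_*$ on
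$(0,\infty)$;
\par
3) $PJ$ is the Dirac mass at $0$, where $P$ is an operator of order $M$ with
constant coefficients whose only characteristic root on the imaginary axis is a
simple root at $0$.
\end{lemma}
\begin{proof}
For $\nu>0$, let
$$
\Pi(z)=\sum_{j=0}^N\binom Nj\frac{\alpha(-z)^j}{L(j\nu)}.
$$
Put $J(t)=\Pi(e^{\nu t})$ for $t\le0$, and continue $J$ as a $C^1$ solution of
$LJ=0$ for $t>0$. Then $LJ=\alpha(1-e^{\nu t})_+^N$. As $\nu\to\infty$,
uniformly on $[0,1]$,
$$
\nu^2\Pi'(z)\to\alpha\int_0^1\frac{(1-zs)^N-1}{zs}\,ds<0.
$$
So $\Pi'<0$ on $[0,1]$ for large $\nu$, and $(J(0),J'(0))\to(1,0)$. Put
$y_*=J(0)$.

On a short interval $[0,t_0]$, independent of large $\nu$, the function $J$ is
positive. It is decreasing there, because
$(e^{\varphi_0t}J')'=-\alpha e^{\varphi_0t}J$. The quantity $J'^2+\alpha J^2$
is non-increasing for $t\ge0$, and for the limit data $(1,0)$ it is less than
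$\alpha$ at $t_0$. For large $\nu$, it is therefore less than $\alpha y_*^2$
for all $t\ge t_0$. This proves 2).

Define $f_*(y)=\alpha y$ for $|y|\le y_*$ and
$f_*(\Pi(z))=\alpha\Pi(z)-\alpha(1-z)^N$ for $-z_0\le z\le1$, with $z_0>0$
small. Extend it smoothly up to $3/2$, and oddly. Then $J$ solves the required
equation and $f_*'(1)=\alpha-L(\nu)<0$. Finally, 3) holds with
$$
P=\mathrm{const}\cdot L\,\Dt\prod_{j=1}^N(\Dt-j\nu).
$$
Indeed, the last $N+1$ factors annihilate $(1-e^{\nu t})_+^N$ away from $t=0$,
and the first discontinuous derivative of this function is the $N$-th.
\end{proof}

\begin{definition}\label{Def.adm}
The four points $\pm3\pm y_*$ cut $[-5,5]$ into five closed intervals. A
function $\varphi\in C^{N-1}[-5,5]$ is \emph{$\delta$-admissible} if, on each
of them, it is of class $C^\infty$ and $\|\varphi-\varphi_0\|_{C^M}\le\delta$.
\end{definition}

For such $\varphi$ and for $\sigma=\pm1$, consider the equation
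\begin{equation}\label{ode}
y''+\varphi(y)y'+f_*(y-3\sigma)=\alpha w(t),\qquad t\in\R.
\end{equation}
We use the labels $\lambda=0$ and $\lambda=(\pm,\tau)$, $\tau\in\R$, together
with the auxiliary labels $(\pm,\infty)$. Put $J_0=0$,
$J_{\pm,\tau}=\pm J(\cdot-\tau)$ and $J_{\pm,\infty}=\pm1$, and write
$|y|_1=|y|+|y'|$.

\begin{lemma}\label{Lem.orb}
There is $\kappa>0$ such that, for small $\delta$ and
$\|w\|_{L^\infty(\R)}\le\delta$, equation \eqref{ode} has a unique solution
$y_\lambda[w]$ with $|y_\lambda-3\sigma-J_\lambda|_1\le C_*\delta$, normalized
by $y_{\pm,\tau}(\tau)=3\sigma\pm y_*$ when $\tau$ is finite. It satisfies
\begin{equation}\label{lip}
|y_\lambda[w_1]-y_\lambda[w_2]|_1(t)\le
C_*\int_\R e^{-\kappa|t-s|}|w_1-w_2|\,ds
\end{equation}
and
\begin{equation}\label{tails}
\begin{cases}
|y_{\pm,\tau}-y_0|_1(t)\le C_*e^{-\kappa(t-\tau)},&t\ge\tau,\\
|y_{\pm,\tau}-y_{\pm,\infty}|_1(t)\le C_*e^{-\kappa(\tau-t)},&t\le\tau.
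\end{cases}
\end{equation}
Moreover, every $U\in W^{2,\infty}(\R)$ with $|LU|\le h+O(\delta)|U|_1$
satisfies
\begin{equation}\label{causal}
|U|_1(t)\le C_*\int_{-\infty}^te^{-\kappa(t-s)}h(s)\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Consider the linear equation $z''+\varphi_0z'+f_*'(J_\lambda)z=h$. If
$J_\lambda$ is constant, the equation is hyperbolic. If $\tau$ is finite, it is
exponentially stable on $[\tau,\infty)$, and on $(-\infty,\tau]$ it has an
exponential dichotomy whose unstable space is spanned by $J_\lambda'$, see
\cite{C}. In that case we impose $z(\tau)=0$, which is transversal to the
unstable space since $J'(0)\ne0$. In all cases there is a unique bounded
solution, and for some $\kappa>0$
$$
|z|_1\le C_*\,e^{-2\kappa|\cdot|}*|h|.
$$
For $\lambda=0$ the kernel is one-sided.

The function $z=y-3\sigma-J_\lambda$ must solve this equation with
$$
h=\alpha w-(\varphi(y)-\varphi_0)y'
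-\big[f_*(J_\lambda+z)-f_*(J_\lambda)-f_*'(J_\lambda)z\big].
$$
On the ball $|z|_1\le C_*\delta$, this expression has Lipschitz constant
$O(\delta)$. The contraction principle gives $y_\lambda$.

If a bounded function $X\ge0$ satisfies
$X\le C_*e^{-2\kappa|\cdot|}*(\delta'X+h)$ with $\delta'$ small, then iteration
gives $X\le C_*e^{-\kappa|\cdot|}*h$. The same is true for one-sided kernels.
This proves \eqref{lip} and \eqref{causal}. For \eqref{tails}, note that the
two solutions are close to the same hyperbolic equilibrium on the half-line in
question, once $|t-\tau|$ exceeds a fixed constant. Apply the same argument to
their difference, multiplied by a cut-off function of that region.
\end{proof}

The following proposition is the key tool. It is the only place where the
finite smoothness of $f_*$ is exploited. We write $\xi_\pm$ for the positive
and negative parts of $\xi$.

\begin{proposition}\label{Prop.av}
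Let $0<K\le\kappa/8$ and let $\delta$ be small. Let $w\in C^M(\R)$ satisfy
$|w^{(j)}|\le\delta$ for $0\le j\le M$, let $T\in\R$, and put
$V=\sum_{j=1}^M\int_{-\infty}^T|w^{(j)}|\,dt$. Suppose that $g\in C^M(\R)$
vanishes for $t\ge T$ and
$$
\sum_{j=1}^M\|g^{(j)}\|_{L^1(\R)}\le e^{-C_*(V+1)}
$$
with $C_*$ large enough. Then there is $\xi$ with
$\int_\R|\xi|e^{K(\tau-T)_+}d\tau\le1$ such that
\begin{equation}\label{av}
g(t)=\sum_\pm\int_\R\xi_\pm(\tau)\big(y_{\pm,\tau}[w](t)-y_0[w](t)\big)\,d\tau,
\qquad t\in\R.
\end{equation}
If $w$, $g$ and $\sigma$ depend measurably on a parameter, so does $\xi$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lem.J} and since $J'(0)\ne0$, the solution $y_{\pm,\tau}$ meets
the points $3\sigma\pm y_*$ only at $t=\tau$. On each side of $\tau$, equation
\eqref{ode} expresses its derivatives of order at most $M$ as Lipschitz
functions of $y$, $y'$ and the derivatives of $w$. So these derivatives are
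within $C_*\delta$ of those of $J_{\pm,\tau}$. The derivatives of order at most
$M-2$ are continuous at $\tau$. Therefore, in the sense of distributions,
$$
P(y_{\pm,\tau}-y_0)=\pm c^\pm(\tau)\,\mathrm{Dirac}_\tau+H^\pm(\cdot,\tau),
\qquad |c^\pm-1|+|H^\pm|\le C_*\delta.
$$
Put $d(t)=\sum_\pm|P(y_{\pm,\infty}-y_0)(t)|$. By \eqref{tails} and the same
expressions for the derivatives,
$|H^\pm|\le C_*e^{-\kappa|t-\tau|}+d(t)\one_{t<\tau}$. Combining the two
bounds, we get
\begin{equation}\label{kernel}
|H^\pm(t,\tau)|\le C_*\sqrt\delta\,e^{-\kappa|t-\tau|/2}+d(t)\one_{t<\tau}.
\end{equation}

For the labels $0$ and $(\pm,\infty)$, estimate \eqref{lip} applied to time
shifts of $w$ gives $|y_\lambda'|_1\le C_*e^{-\kappa|\cdot|}*|w'|$. The
operator $P$ has no term of order zero, so differentiating \eqref{ode} yields
$$
d\le C_*\Big(e^{-\kappa|\cdot|}*|w'|+\sum_{j=1}^M|w^{(j)}|\Big).
$$
Hence $d\le C_*\delta$ and $\int_{-\infty}^Td\,dt\le C_*(V+1)$.

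Applying $P$ to \eqref{av} gives an equation of the second kind,
\begin{equation}\label{second}
\xi=Pg-(c^+-1)\xi_++(c^--1)\xi_-
-\sum_\pm\int_\R H^\pm(\cdot,\tau)\xi_\pm(\tau)\,d\tau.
\end{equation}
We solve it in $L^1(\R,\phi\,dt)$ with the weight
$$
\phi(t)=\exp\Big(4\int_{-\infty}^td\,ds+K(t-T)_+\Big).
$$
For small $\delta$, we have $4d\le\phi'/\phi\le\kappa/4$. So \eqref{kernel}
gives
$$
\int_\R|H^\pm(t,\tau)|\phi(t)\,dt\le\big(C_*\sqrt\delta+\tfrac14\big)\phi(\tau).
$$
Since $|\xi_+-\tilde\xi_+|+|\xi_--\tilde\xi_-|=|\xi-\tilde\xi|$, the right-hand
side of \eqref{second} is a contraction with constant at most $1/2$. Its fixed
point satisfies
$$
\int_\R|\xi|\phi\,dt\le2\phi(T)\|Pg\|_{L^1}\le1.
$$
As a limit of iterations, it depends measurably on parameters.

The difference of the two sides of \eqref{av} is a bounded solution of $PX=0$
on $\R$, hence a constant. It tends to zero as $t\to+\infty$, by \eqref{tails}
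and dominated convergence. This proves \eqref{av}.
\end{proof}

\end{document}
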